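\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Comparison and non-uniqueness with superlinear gradient growth]{Parabolic problems with superlinear gradient growth: comparison in the whole range for $p\le2$, non-uniqueness for $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
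\keywords{Comparison principle, non-uniqueness, unbounded solutions, $p$-Laplacian}
\subjclass[2020]{35B51, 35K55, 35K92}

\begin{abstract}
We ask whether the natural existence class for the Cauchy--Dirichlet problem
\[
u_t-\Delta_pu=|\nabla u|^q+f,\qquad 1<p<N,\quad p/2\le q<p,
\]
with unbounded data is also a uniqueness class. For $p\le2$ it is: we prove a comparison principle for every $q$, for nonlinear operators with measurable coefficients and with no convexity of the Hamiltonian. For $p>2$ it is not: for every $q>p-\frac N{N+1}$ we construct an admissible source for which the model problem, with zero initial datum, has two solutions in the class. Comparison does hold for $p>2$ when the source is bounded.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be bounded and open, and let $Q_T=(0,T)\times\Omega$. We study the comparison principle for problems whose prototype is
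\begin{equation}\label{model}
\begin{cases}
u_t-\Delta_pu=|\nabla u|^q+f(t,x)&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $1<p<N$ and $p/2\le q<p$. Neither the data nor the solutions need be bounded. Scaling singles out the exponent
\[
\sigma=\frac{N(q-p+1)}{p-q},
\]
which equals $1$ at $q=p-\frac N{N+1}$ and $2$ at $q=p-\frac N{N+2}$. For $\sigma>1$, $q>p/2$, $u_0\in L^\sigma(\Omega)$ and $f$ in suitable spaces $L^r(0,T;L^m(\Omega))$, Magliocca \cite{Ma} constructed solutions in the class
\begin{equation}\label{class}
u\in C([0,T];L^\sigma(\Omega)),\qquad \iint_{Q_T}(1+|u|)^{\sigma-2}|\nabla u|^p<\infty .
\end{equation}
Outside this class uniqueness fails already for $p=2$; see \cite{BASW} and \cite[Appendix]{LM}. The question is whether it holds inside.

\medskip

For stationary equations, comparison principles for unbounded solutions were obtained in \cite{BP,Po,LPR,LP}. For evolution equations, low growth rates are treated in \cite{DFG,Fe}, a well-posedness theory for $p=2$ is developed in \cite{MP}, and bounded sub- and supersolutions, one of which has bounded gradient, are compared in \cite{Si}. The closest work, and the most complete one that we know, is that of Leonori and Magliocca \cite{LM}. They prove comparison in three situations.
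\begin{itemize}
\item For $p\le2$ and $1\le q\le p-\frac N{N+2}$, by linearization. Larger $q$ would require an integrability of the gradient that is not available \cite[Remark 2.12]{LM}. This range is empty if $p<1+\frac N{N+2}$.
\item For $p=2$ and $q<2$, if the operator is linear and the Hamiltonian is convex up to a Lipschitz perturbation.
\item For $p>2$, under a convexity-type inequality involving a dilation of time, with initial data bounded above. For \eqref{model} they verify this inequality when $f$ is bounded above and nonincreasing in $t$.
\end{itemize}

We show that the answer to the question changes at $p=2$.
\begin{enumerate}
\item If $1<p\le2$, comparison holds for all $p/2\le q<p$, without convexity (Theorem \ref{thA}). Already for \eqref{model} with $p<2$, this adds the ranges $q>p-\frac N{N+2}$ and $q<1$. For $p=2$ and $q>2-\frac N{N+2}$ it removes both the convexity of the Hamiltonian and the linearity of the operator.
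\item If $p>2$ and the source is bounded, comparison holds without convexity, monotonicity in time, or boundedness of the initial data (Theorem \ref{thB}).
\item If $p>2$ and $\sigma>1$, then \eqref{class} is \emph{not} a uniqueness class for \eqref{model} with sources of the natural integrability, even if $u_0=0$ (Theorem \ref{thC}).
\end{enumerate}

\medskip

The convexity method of \cite{BP,Po,LM} bounds $(u-(1-\eps)v)/\eps$ uniformly in $\eps$ through the a priori estimate of the existence theory \cite{GMP,Ma}. We keep this scheme but apply it to $z=(u-v)/\eps$. Without convexity a term $z^{\sigma-2}|\nabla u|^p$ appears, which \eqref{class} does not control if $\sigma>2$. Our main observation is that adding a small multiple of $z^{\sigma-2}u^2$ to the energy $z^\sigma$ produces exactly this term with the good sign. The device is related to the change of unknown of Barles and Murat \cite{BM}.

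The counterexample uses the fact that, for $p>2$, the linearized operator has no diffusion where the gradient vanishes. We build a solution whose gradient is large in a thin shell around a cusp and vanishes on its walls, so that the shell acts as an insulated pipe. A periodic oscillation gives the linearized first order term a nonzero mean along the pipe. This mean drift carries a bump of height close to one out of the tip, while the thinness of the pipe keeps the norm of the source finite.

\medskip

Section \ref{s2} contains the hypotheses and the statements, and Section \ref{s3} three lemmas. The comparison theorems are proved in Section \ref{s4} for $p\le2$ and in Section \ref{s5} for $p>2$. The counterexample is constructed in the Appendix.

\section{Assumptions and main results}\label{s2}

Throughout, $1<p<N$ and $p/2\le q<p$. We consider
\begin{equation}\label{P}
u_t-\dive a(t,x,\nabla u)=H(t,x,\nabla u)\ \text{ in }Q_T,\qquad u=0\ \text{ on }(0,T)\times\partial\Omega,
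\end{equation}
where $a$ and $H$ are Carath\'eodory functions. We usually omit the variables $(t,x)$. The following conditions are required for a.e.\ $(t,x)$ and all $\xi\neq\eta$, with $G=|\xi|+|\eta|$.

The operator satisfies, as in \cite{LM},
\begin{equation}\label{A1}
(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge\alpha G^{p-2}|\xi-\eta|^2,\qquad |a(\xi)|\le\beta(h+|\xi|^{p-1}),\qquad a(0)=0,
\end{equation}
with $\alpha,\beta>0$ and $h\in L^{p'}(Q_T)$. In some cases we also need the matching upper bound
\begin{equation}\label{A2}
|a(\xi)-a(\eta)|\le\beta G^{p-2}|\xi-\eta|,
\end{equation}
and then we take $h=0$. Both conditions hold for the $p$-Laplacian and, if $p=2$, for $a=A(t,x)\xi$ with $A$ bounded and uniformly elliptic.

For the Hamiltonian we assume that there are $c_1>0$ and a function $f\ge0$ such that
\begin{equation}\label{H}
|H(0)|\le f,\qquad |H(\xi)-H(\eta)|\le c_1\,(f^{1/q}+G)^{q-\frac p2}\,G^{\frac p2-1}\,|\xi-\eta| .
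\end{equation}
In particular $|H(\xi)|\le C(f+|\xi|^q)$. The Hamiltonian in \eqref{model} satisfies \eqref{H}, with $|f|$ in place of $f$, also when $q<1$.

Let $T_k(r)=\max\{-k,\min\{k,r\}\}$. We use only the following part of the definition in \cite{LM}.

\begin{definition}
A function $u\in C([0,T];L^1(\Omega))$ is a \emph{renormalized subsolution} of \eqref{P} if $T_k(u)\in L^p(0,T;W^{1,p}_0(\Omega))$ for all $k>0$, $H(\nabla u)\in L^1(Q_T)$, and
\begin{equation}\label{ren}
S(u)_t-\dive\big(S'(u)a(\nabla u)\big)+S''(u)\,a(\nabla u)\cdot\nabla u\le S'(u)H(\nabla u)\quad\text{in }\mathcal D'(Q_T)
\end{equation}
for every $S\in W^{2,\infty}(\R)$ with $S'\ge0$ compactly supported. A \emph{supersolution} satisfies the opposite inequality, and a \emph{solution} satisfies both.
\end{definition}

We fix an integrability exponent $\nu$ such that
\begin{equation}\label{nu}
\text{either}\quad \nu\ge\sigma\ \text{ and }\ \nu>1,\qquad\text{or}\quad \nu=1>\sigma .
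\end{equation}
The main case is $\nu=\sigma>1$. For $y\ge0$ we write $y\in\cX_\nu$ if
\[
y\in L^\infty(0,T;L^\nu(\Omega))\ \text{ and }\ \iint_{Q_T}(1+y)^{\nu-2}|\nabla y|^p<\infty\qquad\text{when }\nu>1,
\]
and if $\frac1k\iint_{\{k<y<2k\}}|\nabla y|^p\to0$ as $k\to\infty$ when $\nu=1$. The sources belong to
\[
\cF_\nu=L^1(0,T;L^\nu(\Omega))+L^{r_0}(0,T;L^{m_0}(\Omega)),\qquad r_0=\frac{\nu+p-2}{p-1},\quad m_0=\frac{N(\nu+p-2)}{N(p-1)+p(\nu-1)} .
\]
Thus $\cF_1=L^1(Q_T)$. The pairs $(1,\nu)$ and $(r_0,m_0)$ give equality in the condition
\begin{equation}\label{F}
\frac{N\nu}m+\frac{N(p-2)+p\nu}r\le N(p-1)+p\nu
\end{equation}
of \cite{Ma,LM}. By interpolation, $\cF_\nu$ contains $L^r(0,T;L^m(\Omega))$ whenever \eqref{F} holds and $m\ge m_0$. This includes the case $r=m$. The pairs with $m<m_0$ lie outside the range of the Gagliardo--Nirenberg inequality by which $f$ is handled in those papers, and we do not consider them in Theorem \ref{thA}.

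\subsection{The case $1<p\le2$}

\begin{theorem}\label{thA}
Let $1<p\le2$ and $p/2\le q<p$. Assume \eqref{A1}, \eqref{H}, \eqref{nu} and $f\in\cF_\nu$. If $\nu>2$, assume also \eqref{A2}. Let $u$ and $v$ be a renormalized subsolution and supersolution of \eqref{P} with $u_+,v_-\in\cX_\nu$. If $u(0)\le v(0)$, then $u\le v$ in $Q_T$.
\end{theorem}

In particular, if $p\le 2$, $\sigma>1$ and $f\in\cF_\sigma$, then \eqref{model} has at most one solution in the class \eqref{class}.

\begin{remark}
For $p\le2$, the second inequality in \eqref{H} follows from
\[
|H(\xi)-H(\eta)|\le c_1(f^{1/q}+G)^{q-1}|\xi-\eta| .
\]
This covers the weighted Lipschitz condition of \cite{LM}, on adding to $f$ the power $q'$ of their weight (for $L^1$ data, first move $q$ close to $p-\frac N{N+1}$). It also covers every convex $H$ with $|H|\le C(f+|\xi|^q)$, and its Lipschitz perturbations. So both families of Hamiltonians treated in \cite{LM} for $p\le2$ satisfy \eqref{H}. We do not know whether \eqref{A2} can be dropped when $\nu>2$.
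\end{remark}

\subsection{The case $2<p<N$}

\begin{theorem}\label{thB}
Let $p>2$, $p/2\le q<p$, $\nu\ge\sigma$ and $\nu>1$. Assume \eqref{A1}, \eqref{A2} and \eqref{H} with $f\in L^\infty(Q_T)$. Let $u$ and $v$ be a renormalized subsolution and supersolution of \eqref{P} with $u_+,v_-\in\cX_\nu$. If $u(0)\le v(0)+k_0$ for a constant $k_0\ge0$, then $u\le v+k_0$ in $Q_T$.
\end{theorem}

Here $L^\infty(Q_T)$ cannot be replaced by $\cF_\sigma$, even for the model equation.

\begin{theorem}\label{thC}
Let $2<p<N$ and $p-\frac N{N+1}<q<p$. Let $1\le r<\infty$ and $1\le m<N-1$ give equality in \eqref{F} with $\nu=\sigma$. Then there are $T>0$ and $f\in L^r(0,T;L^m(\Omega))$ such that \eqref{model} with $u_0=0$ has two distinct renormalized solutions in the class \eqref{class}. The source and both solutions are bounded on $(t,T)\times\Omega$ for every $t>0$.
\end{theorem}

\begin{remark}
The pair $(r_0,m_0)$ is always allowed in Theorem \ref{thC}, since $m_0<N/p<N-1$. The pair with $r=m$ is allowed whenever $N\ge4$. The proof gives $f\in L^r(0,T;L^{\tilde m}(\Omega))$ for some $\tilde m>m$, so the failure is not a borderline effect. We leave open the exact integrability of $f$ that restores uniqueness.

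Theorem \ref{thB} complements the results of \cite{LM} for $p>2$ but does not contain them: under their structural condition, they allow $L^1$ data and sources unbounded from below.
\end{remark}

\section{Notation and tools}\label{s3}

In this section $u$ and $v$ are as in Theorem \ref{thA} or Theorem \ref{thB}. The hypotheses are invariant under
\[
(u,v,a(\xi),H(\xi))\mapsto(-v,-u,-a(-\xi),-H(-\xi)),
\]
so every estimate on $u_+$ has a counterpart for $v_-$. Positive constants $c,C$ may change from line to line.

Note that $\frac q{p-q}=p-1+\frac{p\sigma}N$. Put $\kappa=\nu$ if $\nu>1$. If $\nu=1$, take $\kappa\in(2-p,1)$ close to $1$. By \eqref{nu}, in both cases
\begin{equation}\label{exp}
\nu-1+(1+\nu-\kappa)\frac q{p-q}\le s:=\kappa+p-2+\frac{p\nu}N,\qquad \gamma:=\frac{\kappa+p-2}p>0 .
\end{equation}
Let $\Phi_\lambda\in C^1(\R)$ vanish on $(-\infty,0]$ and satisfy $\Phi_\lambda''(z)=(1+z)^{\lambda-2}$ for $z>0$. We set
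\[
M=\max\{u_+,v_-\},\qquad \cE=(1+M)^{\kappa-2}|\nabla M|^p,\qquad G=|\nabla u|+|\nabla v| .
\]
Fix a decomposition $f=f_1+f_2$ as in the definition of $\cF_\nu$. For an interval $I$ let $\|f\|_I=\|f_1\|_{L^1(I;L^\nu)}+\|f_2\|_{L^{r_0}(I;L^{m_0})}$. This tends to zero uniformly as $|I|\to0$.

\begin{lemma}[Gagliardo--Nirenberg]\label{GN}
Let $Y\ge0$ with $Y^\gamma\in L^p(I;W^{1,p}_0(\Omega))$, and let $\cN=\sup_I\int_\Omega Y^\nu+\int_I\int_\Omega|\nabla Y^\gamma|^p$. Then
\[
\int_I\!\int_\Omega Y^s\le C\cN^{1+\frac pN},\qquad \int_I\!\int_\Omega fY^{\nu-1}\le C\|f\|_I(1+\cN).
\]
\end{lemma}

\begin{proof}
By H\"older's inequality, $\int Y^s\le\|Y^\gamma\|_{p^*}^p(\int Y^\nu)^{p/N}$ and
\[
\int fY^{\nu-1}\le\|f_1\|_\nu\Big(\int Y^\nu\Big)^{1-1/\nu}+\|f_2\|_{m_0}\|Y^\gamma\|_{p^*}^{p(1-1/r_0)} .
\]
Apply Sobolev's inequality and integrate in time.
\end{proof}

The next lemma justifies all our test functions. Selecting good truncation levels is a standard idea in the theory of renormalized solutions; compare \cite{BlM}.

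\begin{lemma}\label{chain}
There are a sequence of real levels $n\to\infty$ and numbers $\omega_n=o(n^{1-\nu})$ with the following property. Let $u_n=T_n(u)$, $v_n=T_n(v)$ and $0\le t_1<t_2\le T$. Let $\cK\subset\R^2$ be a closed convex set containing the values of $(u_n,v_n)$ on $(t_1,t_2)\times\Omega$. Let $E\in C^{1,1}_{\rm loc}(\R^2)$ satisfy $E_u\ge0\ge E_v$ on $\cK$. Suppose that either $E$ vanishes on $\{u\le v\}$, or $E$ depends only on $u$ and vanishes for $u\le0$. Then, with $E$ and its derivatives evaluated at $(u_n,v_n)$,
\begin{equation}\label{ent}
\Big[\int_\Omega E\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\mathcal A\le\int_{t_1}^{t_2}\!\!\int_\Omega\mathcal H+\omega_n\sup_\cK|DE|,
\end{equation}
where
\[
\mathcal A=a(\nabla u_n)\cdot\nabla E_u+a(\nabla v_n)\cdot\nabla E_v,\qquad \mathcal H=H(\nabla u_n)E_u+H(\nabla v_n)E_v .
\]
\end{lemma}

\begin{proof}
The function
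\[
F(k)=\iint_{\{0<u<k\}}a(\nabla u)\cdot\nabla u+\iint_{\{-k<v<0\}}a(\nabla v)\cdot\nabla v
\]
is nondecreasing. Since $u_+,v_-\in\cX_\nu$, and $h=0$ if $\nu>2$, we have $F(2k)-F(k)=o(k^{2-\nu})$. Hence there are points of differentiability $n\to\infty$ with $F'(n)=o(n^{1-\nu})$.

In \eqref{ren} take $S'=1$ on $[-n,n]$, $S'=0$ outside $[-n-\delta,n+\delta]$, and $S'$ affine in between. The part of $S''(u)a(\nabla u)\cdot\nabla u$ supported in $\{u<0\}$ is nonnegative and can be dropped. Letting $\delta\to0$ along a subsequence gives
\[
(u_n)_t-\dive a(\nabla u_n)\le H(\nabla u_n)-H(0)\mathbf 1_{\{|u|>n\}}+\mu_n\quad\text{in }\mathcal D'(Q_T),
\]
where $\mu_n\ge0$ is a measure of mass at most $F'(n)$. The symmetric inequality holds for $v_n$.

Mollify both inequalities in time. The mollified pair still takes values in $\cK$. Evaluated at this pair, $E_u$ and $-E_v$ are nonnegative and belong to $W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$ at each time, because $DE(0,0)=0$. We use them as test functions, by approximation with uniformly bounded nonnegative smooth functions. The measures contribute at most $2F'(n)\sup_\cK|DE|$, and the time derivatives add up to $\frac d{dt}\int E$.

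Now remove the mollification. The fluxes converge strongly in $L^{p'}$ and the right-hand sides in $L^1$. The test functions converge weakly in $L^p(W^{1,p}_0)$ and, along a subsequence, boundedly a.e. The times $t_1,t_2$ are reached by continuity in $L^1(\Omega)$.

Finally, $E_u=0$ where $u<-n$ and $E_v=0$ where $v>n$. So \eqref{ent} holds with $\omega_n=2F'(n)+2\iint_{\{M>n\}}f$. This is $o(n^{1-\nu})$ provided $fM^{\nu-1}\in L^1(Q_T)$. That is trivial if $\nu=1$, and follows from Lemma \ref{GN} with $Y^\gamma=(1+M)^\gamma-1$ if $\nu>1$.
\end{proof}

\begin{lemma}\label{lemM}
The functions $\cE$, $(1+M)^s$ and $f(1+M)^{\nu-1}$ belong to $L^1(Q_T)$. Almost everywhere on $\{u>v\}$ we have $M=\max\{|u|,|v|\}$ and
\begin{equation}\label{geo}
G^p\le C\min\{|\nabla u|,|\nabla M|\}^p+4G^{p-2}|\nabla(u-v)|^2 .
\end{equation}
The same pointwise statements hold for $u_n$, $v_n$ and $T_n(M)$.
\end{lemma}

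\begin{proof}
If $\nu>1$, then $\cE\in L^1$ by assumption. If $\nu=1$, use Lemma \ref{chain} with $E_u=T_k(u_+)$, and its counterpart for $v$, to get $\iint|\nabla T_k(M)|^p\le Ck$. Summing over dyadic levels gives $\cE\in L^1$, because $\kappa<1$. The other two integrability claims follow from Lemma \ref{GN}.

On $\{u>v\}$, $\nabla M$ equals $\nabla u$ or $-\nabla v$. If $|\nabla(u-v)|\ge G/2$, the last term in \eqref{geo} is at least $G^p$. Otherwise both $|\nabla u|$ and $|\nabla v|$ are at least $G/4$.
\end{proof}

\section{Proof in the case $1<p\le2$}\label{s4}

\begin{proof}[Proof of Theorem \ref{thA}]
It suffices to find $\tau>0$ such that $u(t_0)\le v(t_0)$ implies $u(t)\le v(t)$ for $t_0\le t\le\min\{t_0+\tau,T\}$.

Fix $\eps\in(0,1)$ and a level $n$ from Lemma \ref{chain}. Until the last step, $u,v,M$ stand for their truncations at level $n$. Constants do not depend on $\eps$, $n$ or $t_0$. Put
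\[
z=\frac{u-v}\eps,\qquad \Lambda=1+z_+,\qquad \cD=\Lambda^{\kappa-2}G^{p-2}|\nabla z_+|^2,\qquad
R=\begin{cases}\Lambda+M&\text{if }\nu\le2,\\ \Lambda&\text{if }\nu>2,\end{cases}
\]
with $\cD=0$ where $G=0$. The pointwise inequalities in Steps 1--3 are meant on $\{z>0\}$; elsewhere $\mathcal A=\mathcal H=0$.

\medskip\noindent\emph{Step 1: the choice of $E$.}
Let $\Phi=\Phi_\kappa$. Then $\Phi'\le C\Lambda^{\nu-1}$, while $\Phi'\ge c\Lambda^{\nu-1}$ and $\Phi\ge c\Lambda^\nu$ for $z\ge1$. We take
\[
E=\Phi(z)+\delta\Psi(z,u),
\]
where $\Psi=0$ if $\nu\le2$, and
\[
\Psi(z,u)=\zeta(z)\,\Lambda^\nu\,\psi(u/\Lambda)\qquad\text{if }\nu>2 .
\]
Here $\zeta\ge0$ is smooth, with $\zeta=0$ for $z\le1$ and $\zeta=1$ for $z\ge2$, and $0\le\psi\in C_c^\infty(-2,2)$ satisfies $\psi(r)=r^2$ on $[-1,1]$. For $j\le2$, the derivatives of order $j$ of $\Psi$ in $(z,u)$ are bounded by $C\Lambda^{\nu-j}\mathbf 1_{\{z>1\}}$.

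With $P=\Phi'+\delta\Psi_z$ we have
\[
E_u=P/\eps+\delta\Psi_u,\qquad E_v=-P/\eps .
\]
For small $\delta$ we have $\delta|\Psi_z|\le\Phi'/2$ and $\delta|\Psi_u|\le\Phi'/2$. Hence $E_u\ge0\ge E_v$. Also $|DE|\le C_\eps n^{\nu-1}$ on $\cK=[-n,n]^2$, so the last term in \eqref{ent} is $o(1)$ as $n\to\infty$ with $\eps$ fixed.

\medskip\noindent\emph{Step 2: the diffusion.}
We claim that, for a suitable fixed $\delta$,
\begin{equation}\label{diff}
\mathcal A\ge c\,(\cD+R^{\kappa-2}G^p)-C\cE .
\end{equation}
If $\nu\le2$, then $\mathcal A\ge\alpha\cD$, and \eqref{geo} gives $R^{\kappa-2}G^p\le C\cE+4\cD$. This proves the claim.

If $\nu=\kappa>2$, put $J=(a(\nabla u)-a(\nabla v))/\eps$. Then
\[
\mathcal A=(\Phi''+\delta\Psi_{zz})\,J\cdot\nabla z+\delta\Psi_{zu}\big(J\cdot\nabla u+a(\nabla u)\cdot\nabla z\big)+\delta\Psi_{uu}\,a(\nabla u)\cdot\nabla u .
\]
The first term is at least $\frac\alpha2\cD$ for small $\delta$. By \eqref{A2}, the modulus of the second is at most
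\[
C\delta\Lambda^{\kappa-2}G^{p-1}|\nabla z|\le\tfrac\alpha4\cD+C\delta^2\Lambda^{\kappa-2}G^p .
\]
For the third we have
\[
\Psi_{uu}\,a(\nabla u)\cdot\nabla u\ge c\Lambda^{\kappa-2}G^p-C(\cD+\cE).
\]
Indeed, where $z>2+M$ we have $\Psi_{uu}=2\Lambda^{\kappa-2}$, and we apply \eqref{geo} with $|\nabla u|$. Where $z\le2+M$, \eqref{geo} with $|\nabla M|$ gives $\Lambda^{\kappa-2}G^p\le C\cE+4\cD$, while the left-hand side is at least $-C\Lambda^{\kappa-2}G^p$. Altogether
\[
\mathcal A\ge(\tfrac\alpha4-C\delta)\cD+(c\delta-C\delta^2)\Lambda^{\kappa-2}G^p-C\delta\cE,
\]
and \eqref{diff} follows on fixing $\delta$ small.

\medskip\noindent\emph{Step 3: the lower order term.}
Let $B=R^{1+\nu-\kappa}$. By \eqref{H}, for every $\delta_1>0$,
\begin{align*}
\mathcal H&=\frac{H(\nabla u)-H(\nabla v)}\eps\,P+\delta\Psi_uH(\nabla u)\\
&\le C\Lambda^{\nu-\frac\kappa2}(f^{1/q}+G)^{q-\frac p2}\cD^{\frac12}+C\Lambda^{\nu-1}(f+G^q)\\
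&\le\delta_1\cD+C_{\delta_1}R^{\nu-1}\big(BG^{2q-p}+G^q+Bf^{\frac{2q-p}q}+f\big).
\end{align*}
For every $\delta_2>0$, Young's inequality gives
\[
BG^{2q-p}+G^q\le\delta_2\frac{G^p}B+C_{\delta_2}B^{\frac q{p-q}},\qquad Bf^{\frac{2q-p}q}\le f+B^{\frac q{p-q}} .
\]
Now $R^{\nu-1}/B=R^{\kappa-2}$, and $R^{\nu-1}B^{q/(p-q)}\le R^s$ by \eqref{exp}. Choose $\delta_1$ and then $\delta_2$ small. Since $E\ge\Phi(z)$, and $E=0$ at time $t_0$, \eqref{ent} and \eqref{diff} yield
\begin{equation}\label{main}
\int_\Omega\Phi(z(t))+\int_{t_0}^t\!\int_{\{z>0\}}(\cD+R^{\kappa-2}G^p)\le C\int_{t_0}^t\!\int_\Omega(\cE+R^s+fR^{\nu-1})+o(1).
\end{equation}

\medskip\noindent\emph{Step 4: a bound independent of $\eps$.}
Define $Y\ge0$ by $Y^\gamma=(\Lambda^\gamma-(3+M)^\gamma)_+$. Then $Y^\gamma\in L^p(0,T;W^{1,p}_0(\Omega))$ and $R\le C(Y+1+M)$. Where $Y>0$ we have $z>2+M$, so $\Lambda\le R\le2\Lambda$ and $Y^\nu\le C\Phi(z)$.

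Considering separately the cases $|\nabla z|\le G$ and $|\nabla z|>G$, we see that
\[
|\nabla z|^p\le G^p+G^{p-2}|\nabla z|^2 .
\]
This is the only place where $p\le2$ is used. It follows that $|\nabla Y^\gamma|^p\le C(\cD+R^{\kappa-2}G^p+\cE)\mathbf 1_{\{z>0\}}$.

Let $\cN(t)$ be the quantity in Lemma \ref{GN} for $I=(t_0,t)$. It is continuous in $t$, because the truncations are bounded and continuous in $L^1(\Omega)$, and $\cN(t_0)=0$. By \eqref{main} and Lemmas \ref{GN} and \ref{lemM}, as long as $\cN(t)\le1$,
\[
\cN(t)\le C_*\cN(t)^{1+\frac pN}+\varrho(t-t_0)+o(1).
\]
Here $\varrho$ is nondecreasing, $\varrho(0+)=0$, and $\varrho$ does not depend on $\eps,n,t_0$.

Fix $\theta\in(0,1)$ with $C_*\theta^{p/N}\le\frac12$, and then $\tau$ with $\varrho(\tau)\le\theta/4$. For $n$ large, $\cN$ cannot take the value $\theta$ when $t\le t_0+\tau$. Hence $\cN<\theta$ there. Since $z_+\le C(Y+1+M)$, letting $n\to\infty$ gives, for the original functions,
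\[
\|(u-v)_+(t)\|_{L^\nu(\Omega)}\le C\eps\qquad(t_0\le t\le t_0+\tau).
\]
As $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Proof in the case $2<p<N$}\label{s5}

\begin{proof}[Proof of Theorem \ref{thB}]
We may take $f$ constant with $f\ge1$. Then \eqref{H} remains true when $q$ increases, so we may assume $\sigma=\nu$. Put
\[
b=s-\nu=\frac{2q-p}{p-q},\qquad \theta=\frac{2q-p}p\in(0,1),\qquad\text{so that}\quad b=\frac{2\theta}{1-\theta}.
\]

\medskip\noindent\emph{Step 1: boundedness for positive times.}
We claim that for every $\eps\in(0,1)$ there is $\tau_\eps>0$ such that
\begin{equation}\label{sup}
M\le K:=(\eps/\tau)^{1/b}\quad\text{in }(\tau,T)\times\Omega,\qquad\text{for all }0<\tau\le\tau_\eps .
\end{equation}
Regularizing effects of this kind are known for solutions \cite{MP,Ma2}. We give the De Giorgi argument for subsolutions.

Let $y_k=(u-k)_+$ with $k\ge0$. Use Lemma \ref{chain} with $E=\delta^\nu\Phi_\nu(y_k/\delta)$, and absorb $|\nabla u|^q$ by Young's inequality. Letting $n\to\infty$ and then $\delta\to0$ gives
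\begin{equation}\label{cacc}
\sup_{(t',t)}\int_\Omega y_k^\nu+\int_{t'}^t\!\int_\Omega|\nabla y_k^\gamma|^p\le C\int_\Omega y_k^\nu(t')+C\int_{t'}^t\!\int_\Omega(y_k^s+y_k^{\nu-1}).
\end{equation}
Let $\tau\le\eps$, so that $K\ge1$, and let $2\tau\le t\le T$. Set
\[
t_j=t-(1+2^{-j})\tau,\qquad K_j=(1-2^{-j})K,\qquad J_j=\int_{t_j}^t\!\int_\Omega y_{K_j}^s .
\]
For $0<r\le s$ we have $y_{K_{j+1}}^r\le(2^{j+1}/K)^{s-r}y_{K_j}^s$. Average \eqref{cacc} with $k=K_{j+1}$ over $t'\in(t_j,t_{j+1})$ and apply Lemma \ref{GN}. Since $\tau K^b=\eps$, we get
\[
J_{j+1}\le(C^{j+1}J_j/\eps)^{1+p/N}.
\]
Thus $J_j\to0$ if $J_0\le c\,\eps^{1+N/p}$. As $u_+\in L^s(Q_T)$, this holds for small $\tau$, uniformly in $t$. Hence $u\le K$ on $(t-\tau,t)\times\Omega$, and \eqref{sup} follows by symmetry.

\medskip\noindent\emph{Step 2: a rate at $t=0$.}
Fix $\lambda\in(1,\nu)$ and put
\[
w=u-v-k_0,\qquad \Phi=\Phi_\lambda(w),\qquad \cD=\Phi''G^{p-2}|\nabla w|^2,\qquad I(t)=\int_\Omega\Phi_\lambda(w(t)).
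\]
For $w>0$, $\Phi'$ is comparable to $w\Phi''$ and $\Phi$ to $w^2\Phi''$. In particular $(\Phi')^2\le C\Phi\Phi''$, and \eqref{H} gives
\begin{equation}\label{lin}
|H(\nabla u)-H(\nabla v)|\,\Phi'\le\tfrac\alpha4\cD+C\Phi\,(1+G)^{p\theta}.
\end{equation}
By \eqref{geo}, the bound $w\le2M$ and Young's inequality, the last term is at most
\[
\tfrac\alpha4\cD+C(1+M)^{\lambda+b}+C\cE^\theta(1+M)^{(\lambda+b)(1-\theta)} .
\]
The same bounds hold for the truncations. Apply Lemma \ref{chain} with $E=\Phi$, for which $\mathcal A\ge\alpha\cD$, and let $n\to\infty$. Since $\lambda+b<s$, H\"older's inequality and Lemma \ref{lemM} give
\begin{equation}\label{rate}
I(t)\le Ct^{\mu}\qquad\text{for some }\mu>0 .
\end{equation}

\medskip\noindent\emph{Step 3: slow growth.}
Let $\tau$ and $K$ be as in \eqref{sup}. On $(\tau,T)$ we use Lemma \ref{chain} with
\[
E=\Phi\,(1+\delta u^2/K^2),\qquad \cK=\{u\le K,\ v\ge-K\}.
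\]
On $\cK\cap\{w>0\}$ we have $|u|,|v|\le K$ and $\Phi\le2K\Phi'$. So $DE$ is bounded on $\cK$, $E_u\ge0\ge E_v$ there if $\delta\le\frac14$, and truncation at a level $n>K$ has no effect. By \eqref{A1} and \eqref{A2},
\[
\mathcal A\ge\alpha\cD-\frac{C\delta}K\Phi'G^{p-1}|\nabla w|+\frac{2\alpha\delta}{K^2}\Phi|\nabla u|^p .
\]
The modulus of the middle term is at most $\frac\alpha4\cD+C\delta^2K^{-2}\Phi G^p$. Moreover $\Phi\le CK^2\Phi''$, so \eqref{geo} gives $K^{-2}\Phi|\nabla u|^p\ge cK^{-2}\Phi G^p-C\cD$. Hence, for all $\delta$ below a threshold independent of $K$,
\[
\mathcal A\ge\tfrac\alpha2\cD+c\delta K^{-2}\Phi G^p .
\]
On the other hand, by \eqref{lin}, Young's inequality and $K\ge1$,
\[
\mathcal H\le\tfrac\alpha2\cD+C\Phi\big((1+G)^{2q-p}+K^{-1}(1+G)^q\big)\le\tfrac\alpha2\cD+c\delta K^{-2}\Phi G^p+C_\delta K^b\Phi .
\]
Gronwall's lemma now yields
\begin{equation}\label{gron}
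I(t)\le(1+\delta)\exp\big(C_\delta\,\eps\,(t-\tau)/\tau\big)\,I(\tau)\qquad(\tau\le t\le T).
\end{equation}

Choose $\delta$ and then $\eps$ so that $L=(1+\delta)e^{C_\delta\eps}<2^\mu$. Then $I(2\tau)\le LI(\tau)$ for $\tau\le\tau_\eps/2$. By \eqref{rate},
\[
I(\tau_\eps)\le L^jI(2^{-j}\tau_\eps)\le C(2^{-\mu}L)^j\longrightarrow0 .
\]
The same argument applies to every smaller positive time. With \eqref{gron} we conclude that $I\equiv0$.
\end{proof}

\appendix
\section{Non-uniqueness for $p>2$}

Here we prove Theorem \ref{thC}. We keep $\nu=\sigma$ and $s=\sigma+\frac{2q-p}{p-q}$; the other auxiliary letters are redefined. Put $\theta=q-p+1\in(0,1)$, and let
\[
A(\xi)=|\xi|^{p-2}\,\mathrm{Id}+(p-2)|\xi|^{p-4}\xi\otimes\xi,\qquad b(\xi)=q|\xi|^{q-2}\xi
\]
be the derivatives of $|\xi|^{p-2}\xi$ and $|\xi|^q$. We write $\asymp$ for comparability up to constants.

\subsection*{The periodic cell}
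Let
\[
\cC=\{X=(X_1,X')\in(\R/2\pi\mathbb Z)\times\R^{N-1}:\ 1<\rho<2\},\qquad \rho=|X'|,
\]
and let $\cC_0=\{\frac54<\rho<\frac74\}$. The set $\cC$ is connected, since $N\ge3$. We call $\{\rho=1\}$ and $\{\rho=2\}$ its walls. Let $k\ge p+9$ be a number to be fixed later, and put
\[
d=(\rho-1)(2-\rho),\qquad \Theta=d^{\frac32-k}.
\]
Choose a $C^2$ function $V_0(\rho)$ that is constant for $\rho\le1$, zero for $\rho\ge2$, and smooth with $V_0'>0$ in between. We require that $V_0'=1$ on $\cC_0$ and $V_0'=d^{k/(p-2)}$ near the walls. Near the walls we then have
\begin{equation}\label{wall}
\dive(A(\nabla V_0)\nabla\Theta)=(p-1)(\tfrac32-k)\rho^{2-N}\big(\rho^{N-2}d^{1/2}d'\big)'\le-c\,d^{-1/2}.
\end{equation}
The functions $\chi$ and $\psi$ below are correctors in the sense of periodic homogenization \cite{BLP}.

\begin{lemma}\label{cell}
There are $V_1\in C_c^\infty(\cC_0)$ with $|\nabla V_1|\le\frac12$, functions $\chi,\psi\in C^\infty(\cC)$ and $c_0>0$ such that, with $V=V_0+V_1$ and $\cL=\dive(A(\nabla V)\nabla\,\cdot\,)$,
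\[
\cL(X_1+\chi)=0,\qquad \cL\psi\ge b(\nabla V)\cdot(e_1+\nabla\chi)+c_0,
\]
and
\[
\psi\le C,\qquad |D^j\chi|\le Cd^{-j},\qquad |D^j\psi|\le C\Theta d^{-j}\qquad(j=0,1,2).
\]
\end{lemma}

\begin{proof}
\emph{Solvability.} For any such $V_1$, the eigenvalues of $A=A(\nabla V)$ are comparable to $d^k$. Let $\mathcal V$ be the Hilbert space of $\varphi\in H^1_{\rm loc}(\cC)$ with $\int d^k|\nabla\varphi|^2<\infty$, modulo constants. Let $F\in C_c^\infty(\cC)$ have zero mean. By the Lax--Milgram lemma there is $\phi\in\mathcal V$ with $\int A\nabla\phi\cdot\nabla\varphi=-\int F\varphi$ for all $\varphi\in\mathcal V$. It is smooth and solves $\cL\phi=F$.

Testing with $(\phi-\max_{\operatorname{supp}F}\phi)_+$ shows that $\phi$ is bounded above, and likewise it is bounded below. Interior Schauder estimates on balls of radius $cd$ then give $|D^j\phi|\le Cd^{-j}$.

Let $A_0=A(\nabla V_0)$. By periodicity, $\int A_0e_1\cdot\nabla\varphi=\int(V_0')^{p-2}\partial_1\varphi=0$. So the choice $F=-\dive((A-A_0)e_1)$ produces $\chi$, with
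\begin{equation}\label{weak}
\int_\cC A(e_1+\nabla\chi)\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in\mathcal V .
\end{equation}

\emph{The mean drift.} Put $B=b(\nabla V)\cdot(e_1+\nabla\chi)$. We choose $V_1$ so that $\int B<0$. In \eqref{weak} take $\varphi=\int_1^\rho(V_0')^\theta+V_1$. Since $A\nabla V=(p-1)|\nabla V|^{p-2}\nabla V$, we obtain
\begin{equation}\label{mean}
\int_\cC B=q\int_{\cC_0}\big(|\nabla V|^{q-2}-|\nabla V|^{p-2}\big)\nabla V\cdot(e_1+\nabla\chi).
\end{equation}
Let $V_1=\tau U$ with $U=U_0(\rho)\cos(nX_1+\rho)$, where $0\not\equiv U_0\in C_c^\infty(\frac54,\frac74)$, $n\in\mathbb N$, and $\tau$ is small depending on $n$. Then
\[
(A-A_0)e_1=\tau(p-2)(\partial_\rho U\,e_1+\partial_1U\,e_\rho)+O_n(\tau^2).
\]
Two integrations by parts give $\int\partial_1U\,\partial_\rho\varphi=\int\rho^{2-N}\partial_\rho(\rho^{N-2}U)\,\partial_1\varphi$. The functions $U$ and $\partial_\rho U$ are bounded independently of $n$. Hence \eqref{weak} with $\varphi=\chi$ gives $\|\nabla\chi\|_{L^2(\cC_0)}\le C\tau+O_n(\tau^2)$, with $C$ independent of $n$. Expanding \eqref{mean},
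\[
\int_\cC B=q(q-p)\tau^2\Big(\int_\cC\partial_\rho U\,\partial_1U+O(1)\Big)+O_n(\tau^3),\qquad \int_\cC\partial_\rho U\,\partial_1U=\frac n2\int_\cC U_0^2 .
\]
Since $q<p$, we get $\int B<0$ by taking $n$ large and then $\tau$ small.

\emph{The function $\psi$.} By \eqref{wall} there is a smooth integrable $h_0\ge1$ equal to $-\cL\Theta$ near the walls. Also $\int\cL\Theta=0$, because the flux of $\Theta$ is $O(d^{1/2})$. Since $q-1>p-2$, we have $|B|\le Cd^{k-1}$.

For a cutoff $\zeta\in C_c^\infty(\cC)$ define $c_0$ by $2c_0\int h_0=-\int\zeta B$. If $0\le\zeta\le1$ and $\zeta=1$ outside a thin enough neighbourhood of the walls, then $c_0>0$ and $|(1-\zeta)B|\le c_0$. Solve
\[
\cL\phi=2c_0(h_0+\cL\Theta)+\zeta B,
\]
whose right-hand side has compact support and zero mean. Then $\psi=\phi-2c_0\Theta$ satisfies $\cL\psi=2c_0h_0+\zeta B\ge B+c_0$, together with the stated bounds.
\end{proof}

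\subsection*{Proof of Theorem \ref{thC}}
We may assume $0\in\Omega$. We choose, in this order, exponents $l$ and $g$, the number $k$, a constant $\Gamma_0$, and a small time $T$.

\medskip\noindent\emph{Step 1: the scales.}
Let $g_0=1/(2q-p)$. Since $2q-p-p\theta=(p-2)(p-q)>0$, we can fix $l$ with
\[
\theta g_0<l<1/p .
\]
Take $g>g_0$ close to $g_0$, and let $\mu=1-g(q-1)$, which is close to $\theta g_0$. Note that $0<\mu<l<g$. For $x=(x_1,x')$ with $x_1>0$ put
\[
L=t^\mu,\qquad z=\frac{x_1}L,\qquad \ell=x_1^{l/\mu},\qquad \Gamma=\frac{\Gamma_0t^{l-g}}\ell,\qquad X=\Big(\int_1^{x_1}\frac{dy}{\ell(y)},\ \frac{x'}\ell\Big).
\]
Here $L$ is the length of the pipe at time $t$, $\ell$ its radius, and $\Gamma$ the size of the gradient. We work where $\frac12\le z\le5$. There $\ell\asymp t^l$ and $\Gamma\asymp t^{-g}$, so
\begin{equation}\label{scales}
\Gamma^{q-1}\asymp\frac Lt,\qquad \frac{\ell^2\Gamma^\theta}L\asymp\frac{\ell^2}{t\,\Gamma^{p-2}}\asymp t^\lambda,\qquad \lambda:=2l-\mu-g\theta>0 .
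\end{equation}
Moreover, there is $\delta>0$, independent of $k$, such that
\begin{equation}\label{small}
\frac\ell L,\qquad \Gamma^\theta\ell,\qquad \frac{t\,\Gamma^{p-2}}{L^2},\qquad \Big(\frac t{\ell^p}\Big)^{\frac1{p-2}}\qquad\text{are all }O(t^\delta).
\end{equation}
Indeed, their exponents are $l-\mu$, $l-g\theta$, $g(2q-p)-1$ and $\frac{1-pl}{p-2}$.

\medskip\noindent\emph{Step 2: the first solution and the source.}
Let $\zeta_0\in C_c^\infty(\frac12,5)$ equal $1$ on $[1,4]$. Let $\zeta_1$ be smooth and nondecreasing, with $\zeta_1=0$ for $z\le2$ and $\zeta_1=1$ for $z\ge3$. Put $V^z=V_0+\zeta_1(z)V_1$ and
\[
v=\Gamma_0t^{l-g}\zeta_0(z)V^z(X),\qquad f=v_t-\Delta_pv-|\nabla v|^q .
\]
For $0<t\le T$, $v$ is of class $C^2$, and $v(t)$ is supported in a compact subset of $\Omega$ of measure $O(t^{(N-1)l+\mu})$. We have $|v|\le Ct^{l-g}$. By \eqref{scales} and \eqref{small},
\[
|f|\le C\big(\Gamma\ell/t+\Gamma^{p-1}/\ell+\Gamma^q\big)\le Ct^{-g(p-1)-l}.
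\]
Hence the four quantities
\[
\int_\Omega|v|^\sigma,\qquad \int_\Omega|v|^s,\qquad \int_\Omega|f|(1+|v|)^{\sigma-1},\qquad \|f(t)\|_{L^m}^r
\]
are bounded by powers of $t$. With $l'=l-\theta g_0>0$, the exponents at $g=g_0$ are, respectively,
\[
l'(\sigma+N-1),\qquad -1+l'(s+N-1),\qquad -1+l'(\sigma+N-3),\qquad -1+rl'\Big(\frac{N-1}m-1\Big).
\]
For the last one we used that equality in \eqref{F} means $\frac{N\theta}m+\frac{2q-p}r=q$. Since $m<N-1$, for $g$ close to $g_0$ we obtain
\begin{equation}\label{int}
\|v(t)\|_{L^\sigma}\to0\ \text{ as }t\to0,\qquad |v|^s+|f|(1+|v|)^{\sigma-1}\in L^1(Q_T),\qquad f\in L^r(0,T;L^m(\Omega)).
\end{equation}

\medskip\noindent\emph{Step 3: the travelling bump.}
Let $W=W(z)$ be smooth, zero outside $(1,4)$, nondecreasing on $[1,2]$, equal to $1$ on $[2,3]$, and nonincreasing on $[3,4]$. Put $\Sigma=-\zeta_1(z)\,\partial_{x_1}W\ge0$ and $\eps=\lambda/(4k)$. On the shell $\{1\le z\le4,\ 1<\rho<2\}$ define
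\begin{equation}\label{w}
w=W-\ell\,\Sigma\,\chi(X)+\ell^2\Gamma^\theta\Sigma\,\psi(X)-t^{\lambda+\eps}\Theta(X)-t^{\eps/2}.
\end{equation}
We claim that
\begin{equation}\label{sub}
w_t\le\Delta_p(v+w)-\Delta_pv+|\nabla(v+w)|^q-|\nabla v|^q\qquad\text{on }\{w>0\}.
\end{equation}
All the estimates in this step are on $\{w>0\}$.

Since $\Sigma\le C/L$ and $\psi\le C$, the first three terms of \eqref{w} add up to at most $2$. Therefore
\begin{equation}\label{level}
w\le2,\qquad t^{\lambda+\eps}\Theta\le2,\qquad d\ge c\,t^{5\eps}.
\end{equation}
Call a term \emph{negligible} if it is $O(t^{\delta-1}(t^\eps d)^{-j})$, with $j$ depending only on $p$. We fix $k$ so large that $\eps<\delta/2$ and the finitely many negligible terms below are $O(t^{\delta/2-1})$.

Put $\Gamma_*=\Gamma d^{k/(p-2)}$ and $\omega=\ell/L+t^\lambda\Theta$, so that $\omega\le Ct^{-\eps}$. The change of variables satisfies
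\[
\ell D_xX=\mathrm{Id}+O(\ell/L),\qquad \ell^2D^2_xX=O(\ell/L).
\]
The prefactor $\Gamma\ell$ of $v$ is independent of $x$, and $V_1$ vanishes near the walls. Hence
\begin{equation}\label{Dv}
\nabla v=\Gamma\,\nabla_XV^z+O\Big(\frac\ell L\,\Gamma_*\Big),\qquad D^2v=\frac\Gamma\ell D^2_XV^z+O\Big(\frac\ell L\,\frac{\Gamma_*}{\ell d}\Big).
\end{equation}
In particular $|\nabla v|\asymp\Gamma_*$ and $|D^2v|\le C\Gamma_*/(\ell d)$.

By Lemma \ref{cell}, $|D^jw|\le C\omega(\ell d)^{-j}$ for $j=1,2$. Up to errors $O(\frac\ell L\,\omega(\ell d)^{-j})$, these derivatives can be computed by freezing the coefficients of $\chi$ and $\psi$, replacing $W$ by $\ell\,\partial_{x_1}W\,X_1$ with frozen coefficient, and replacing $D_x$ by $\ell^{-1}D_X$.

\smallskip\emph{The nonlinear remainder.} By \eqref{scales} and \eqref{level},
\[
(\Gamma_*\ell)^{p-2}=(\Gamma\ell)^{p-2}d^{3/2}/\Theta\ge c\,(\ell^p/t)\,t^\eps d^{3/2}.
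\]
So $1/(t\Gamma_*\ell)$ and $|\nabla w|/(t|\nabla v|)$ are negligible. In particular $|\nabla w|\le\frac12|\nabla v|$. Taylor's formula, applied to $\Delta_pv=A(\nabla v):D^2v$, gives
\[
\Delta_p(v+w)-\Delta_pv=\dive(A(\nabla v)\nabla w)+O\big(\Gamma_*^{p-3}\omega^2(\ell d)^{-3}\big).
\]
The remainder is negligible, since $d^k\Theta\le1$ implies
\[
\frac{\Gamma_*^{p-2}\omega^2}{\ell^2}\le C\Big(\frac{\Gamma^{p-2}}{L^2}+\frac{t^\lambda\Theta}t\Big)\le Ct^{-1-\eps}.
\]

\smallskip\emph{The linearized diffusion.} Let $\cL_z=\dive_X(A(\nabla_XV^z)\nabla_X\,\cdot\,)$. By \eqref{Dv} and the freezing rule,
\[
\dive(A(\nabla v)\nabla w)=\frac{\Gamma^{p-2}}{\ell^2}\Big[\ell\,\partial_{x_1}W\,\cL_z(X_1+\zeta_1\chi)+\ell^2\Gamma^\theta\Sigma\,\cL_z\psi-t^{\lambda+\eps}\cL_z\Theta\Big]
\]
up to the negligible error
\[
C\frac\ell L\,\frac{\Gamma_*^{p-2}\omega}{(\ell d)^2}\le\frac C{d^2}\Big(\frac{\Gamma^{p-2}}{L^2}+\frac\ell{Lt}\Big).
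\]
The first term in the bracket vanishes. Indeed, for $z\le2$ we have $\zeta_1=0$ and $\cL_zX_1=0$; for $2\le z\le3$ we have $\partial_{x_1}W=0$; and for $z\ge3$ we have $\zeta_1=1$ and $\cL_z=\cL$. By \eqref{wall} and \eqref{scales}, the other two terms contribute at least
\[
\Gamma^{q-1}\Sigma\,\cL\psi+t^{\eps-1}(c\,d^{-1/2}-C).
\]

\smallskip\emph{The first order term.} By convexity, $|\nabla(v+w)|^q-|\nabla v|^q\ge b(\nabla v)\cdot\nabla w$. As $b(\nabla V_0)\cdot e_1=0$,
\[
b(\nabla v)\cdot\nabla w=-\Gamma^{q-1}\Sigma\;b(\nabla V)\cdot(e_1+\nabla\chi)+O\Big(\frac{\Gamma^{q-1}\ell}{L^2d}+\frac{\Gamma_*^{q-1}t^\lambda\Theta}{\ell d}\Big).
\]
The error is at most $C(\ell/L+\Gamma^\theta\ell)/(td)$, so it is negligible. By Lemma \ref{cell}, the right-hand side of \eqref{sub} is therefore at least
\begin{equation}\label{lower}
c_0\Gamma^{q-1}\Sigma+c\,t^{\eps-1}d^{-1/2}-Ct^{\eps-1}.
\end{equation}

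\smallskip\emph{The time derivative.} Since $\Gamma^{q-1}=(\Gamma_0z^{-l/\mu})^{q-1}L/t$, we can fix $\Gamma_0$ so large that
\[
W_t=-\frac{\mu x_1}t\,\partial_{x_1}W\le\frac{4\mu L}t\,\Sigma\le c_0\Gamma^{q-1}\Sigma .
\]
The variable $X$ does not depend on $t$. So the time derivative of the second term of \eqref{w} is $O(\ell/(Lt))$, which is negligible, and that of the fourth is negative. That of the third is $O(t^{\lambda-1}\Theta)$. This is $o(t^{\eps-1}d^{-1/2})$ as $t\to0$, because \eqref{level} and $2\eps=\lambda/(2k)$ give
\[
t^{\lambda-\eps}\Theta\,d^{1/2}=t^{\lambda-\eps}\Theta^{1-\frac1{2k-3}}\le2\,t^{\frac{\lambda+\eps}{2k-3}-2\eps}\longrightarrow0 .
\]
Comparing with \eqref{lower}, the left-hand side of \eqref{sub} minus the right-hand side is at most $Ct^{\eps-1}-\frac\eps2t^{\eps/2-1}$. This is negative if $T$ is small, which proves \eqref{sub}.

\medskip\noindent\emph{Step 4: a subsolution above $v$.}
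The function $w$ is negative at $z=1$, at $z=4$, and near the walls. Extend $w_+$ by zero and put $\underline u=v+w_+$. This function is Lipschitz on $[t_0,T]\times\Omega$ for every $t_0>0$.

Multiply \eqref{sub} by $\varphi\min\{jw_+,1\}$, where $0\le\varphi\in C_c^\infty(Q_T)$, and integrate by parts. The term containing $\nabla\min\{jw_+,1\}$ has a good sign, by monotonicity of $|\xi|^{p-2}\xi$. Letting $j\to\infty$ shows that $\underline u$ is a subsolution of the equation in \eqref{model} for positive times.

We have $v\le\underline u\le v+2$. For $T$ small, $\underline u\ge v+\frac12$ where $2\le z\le3$ and $X\in\cC_0$. Finally $\|\underline u(t)\|_{L^\sigma}\to0$ as $t\to0$, by \eqref{int} and because the support of $w_+(t)$ shrinks to a point.

\medskip\noindent\emph{Step 5: the second solution.}
Let $t_j\downarrow0$. Let $u_j$ be a bounded weak solution of the equation on $(t_j,T)\times\Omega$, with zero lateral values and $u_j(t_j)=\underline u(t_j)$. Its existence is classical, since the data are bounded there: one truncates $|\xi|^q$ and uses the maximum principle and the energy estimate. By Theorem \ref{thB},
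\[
\underline u\le u_j\le u_{j+1}\le v+2\qquad\text{on }(t_j,T)\times\Omega .
\]
Let $u=\lim u_j$. Test the equation with $\Phi_\sigma'(|u_j|)\operatorname{sign}u_j$ and use Young's inequality:
\begin{multline}\label{last}
\int_\Omega\Phi_\sigma(|u_j(t)|)+\frac12\int_{t_j}^t\!\int_\Omega(1+|u_j|)^{\sigma-2}|\nabla u_j|^p\\
\le\int_\Omega\Phi_\sigma(|\underline u(t_j)|)+C\int_0^t\!\int_\Omega\Big((3+|v|)^s+|f|(3+|v|)^{\sigma-1}\Big).
\end{multline}
By \eqref{int}, $(u_j)$ is bounded in $L^\infty\cap L^p(t_0,T;W^{1,p}_0(\Omega))$ for each $t_0>0$. Testing the difference of two equations with $u_i-u_j$ gives
\[
c\int_{t_0}^T\!\!\int_\Omega|\nabla(u_i-u_j)|^p\le\int_\Omega|u_i-u_j|^2(t_0)+\int_{t_0}^T\!\!\int_\Omega(|\nabla u_i|^q+|\nabla u_j|^q)|u_i-u_j| .
\]
The right-hand side tends to zero, because $q<p$ and $u_j$ converges boundedly. So $u$ is a bounded weak solution on $(t_0,T)\times\Omega$ for every $t_0>0$.

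Letting $j\to\infty$ in \eqref{last} shows that $u$ satisfies \eqref{class} and that $u(t)\to0$ in $L^\sigma(\Omega)$ as $t\to0$. By Young's inequality $|\nabla u|^q\in L^1(Q_T)$. The estimate \eqref{last} also holds with $v$ in place of $u_j$ and $\underline u$, and gives the same conclusions for $v$.

Thus $u$ and $v$ are renormalized solutions of \eqref{model} in the class \eqref{class}, both with zero initial datum. They are distinct because $u\ge\underline u$. \qed

\begin{thebibliography}{99}

\bibitem{BM} G. Barles, F. Murat, \emph{Uniqueness and the maximum principle for quasilinear elliptic equations with quadratic growth conditions}, Arch. Rational Mech. Anal. \textbf{133} (1995), 77--101.

\bibitem{BP} G. Barles, A. Porretta, \emph{Uniqueness for unbounded solutions to stationary viscous Hamilton--Jacobi equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{5} (2006), 107--136.

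\bibitem{BASW} M. Ben-Artzi, P. Souplet, F. Weissler, \emph{The local theory for viscous Hamilton--Jacobi equations in Lebesgue spaces}, J. Math. Pures Appl. \textbf{81} (2002), 343--378.

\bibitem{BLP} A. Bensoussan, J.-L. Lions, G. Papanicolaou, \emph{Asymptotic Analysis for Periodic Structures}, North-Holland, 1978.

\bibitem{BlM} D. Blanchard, F. Murat, \emph{Renormalised solutions of nonlinear parabolic problems with $L^1$ data: existence and uniqueness}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{127} (1997), 1137--1152.

\bibitem{DFG} R. Di Nardo, F. Feo, O. Guib\'e, \emph{Uniqueness of renormalized solutions to nonlinear parabolic problems with lower-order terms}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{143} (2013), 1185--1208.

\bibitem{Fe} F. Feo, \emph{A remark on uniqueness of weak solutions for some classes of parabolic problems}, Ric. Mat. \textbf{63} (2014), S143--S155.

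\bibitem{GMP} N. Grenon, F. Murat, A. Porretta, \emph{A priori estimates and existence for elliptic equations with gradient dependent terms}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{13} (2014), 137--205.

\bibitem{LM} T. Leonori, M. Magliocca, \emph{Comparison results for unbounded solutions for a parabolic Cauchy--Dirichlet problem with superlinear gradient growth}, Commun. Pure Appl. Anal. (2019); arXiv:1711.06634. Numbers refer to the arXiv version.

\bibitem{LP} T. Leonori, A. Porretta, \emph{On the comparison principle for unbounded solutions of elliptic equations with first order terms}, J. Math. Anal. Appl. \textbf{457} (2018), 1492--1501.

\bibitem{LPR} T. Leonori, A. Porretta, G. Riey, \emph{Comparison principles for $p$-Laplace equations with lower order terms}, Ann. Mat. Pura Appl. \textbf{196} (2017), 877--903.

\bibitem{Ma} M. Magliocca, \emph{Existence results for a Cauchy--Dirichlet parabolic problem with a repulsive gradient term}, Nonlinear Anal. \textbf{166} (2018), 102--143; arXiv:1703.00834.

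\bibitem{Ma2} M. Magliocca, \emph{Regularizing effect and decay results for a parabolic problem with repulsive superlinear first order terms}, arXiv:1712.09246.

\bibitem{MP} M. Magliocca, A. Porretta, \emph{Local and global time decay for parabolic equations with super linear first order terms}, arXiv:1707.01761.

\bibitem{Po} A. Porretta, \emph{On the comparison principle for $p$-Laplace type operators with first order terms}, Quad. Mat. \textbf{23}, Seconda Univ. Napoli, Caserta (2008), 459--497.

\bibitem{Si} J. Siltakoski, \emph{Equivalence of viscosity and weak solutions for a $p$-parabolic equation}, arXiv:1901.02507.

\end{thebibliography}

\end{document}
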